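\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\acc}{\mathtt{access}}
\newcommand{\rk}{\mathtt{rank}}
\newcommand{\sel}{\mathtt{select}}
\newcommand{\ins}{\mathtt{insert}}
\newcommand{\del}{\mathtt{delete}}
\newcommand{\less}{\mathtt{less}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title{Dynamic Strings in Optimal Time with Sublinear Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
A string of length $n$ over an alphabet of size $\sigma\le n$ can support $\acc$, $\rk$, $\sel$, $\ins$ and $\del$ in the optimal time $O(\frac{\lg n}{\lg\lg n})$. For alphabets of polynomial size, however, the space bounds of all previous structures with this running time exceed the entropy $nH_0$ by $\Omega(n)$ bits. We design a deterministic word RAM structure that supports all five operations in $O(\frac{\lg n}{\lg\lg n})$ worst-case time using $nH_0+O(n/\lg^{1/10}n+\sqrt{n\sigma}\lg\frac{2n}{\sigma})$ bits. This is $nH_0+o(n)$ whenever $\sigma=o(n)$, and no encoding attains $nH_0+o(n)$ bits when $\sigma=\Theta(n)$. As an application, we maintain a permutation and its inverse under swaps in $\lg n!+o(n)$ bits, with the same time per operation.
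\end{abstract}

\section{Introduction}

A succinct data structure stores an object in nearly the minimum number of bits and still answers queries quickly. The bits it spends beyond that minimum are its \emph{redundancy}. Many such structures, including text indexes, labeled trees and binary relations, are built on a string $S[1..n]$ over an alphabet of size $\sigma$ with three queries:
\begin{itemize}
\item $\acc(S,i)$ reports $S[i]$;
\item $\rk_a(S,i)$ counts the occurrences of the symbol $a$ in $S[1..i]$;
\item $\sel_a(S,i)$ locates the $i$th occurrence of $a$.
\end{itemize}
When the data change, two updates are needed as well:
\begin{itemize}
\item $\ins_a(S,i)$ adds a character with symbol $a$ at position $i$;
\item $\del(S,i)$ removes the character at position $i$.
\end{itemize}
The usual benchmark for space is $nH_0=\sum_a n_a\lg(n/n_a)$, where $n_a$ is the frequency of $a$ and $\lg$ is the binary logarithm. The benchmark for time is $\Omega(\lg n/\lg\lg n)$, which holds even for bit vectors when words have polylogarithmic size~\cite{FS}. In this paper we meet the time bound while wasting only $o(1)$ bits per character, for every $\sigma=o(n)$.

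\subsection{Related Work}

He and Munro~\cite{HM} support all five operations in $O(\frac{\lg n}{\lg\lg n}(\frac{\lg\sigma}{\lg\lg n}+1))$ worst-case time with redundancy $O(n\lg\sigma\lg\lg n/\sqrt{\lg n})$. Navarro and Sadakane~\cite{NS} obtained the same time independently. Both structures use multiary wavelet trees~\cite{GGV,FMMN}.

Navarro and Nekrich~\cite{NN} reached $O(\lg n/\lg\lg n)$ time for all alphabets, with amortized updates, by tracking a position through the wavelet tree in constant time per level. Their redundancy is $O(n\lg\sigma/\lg^{1-\epsilon}n+\sigma\lg n)$. The revised conference version~\cite{NNc} states the bound $O(n+\sigma(\lg\sigma+\lg^{1+\epsilon}n))$. Munro and Nekrich~\cite{MN} made the updates worst-case, with redundancy $O(n\lg\sigma\lg\lg n/\lg n+n(\lg\lg\sigma)^3)$. They also compress to the $k$th order entropy, in $nH_k+o(n\lg\sigma)$ bits. None of these bounds is $o(n)$ for $\sigma=n^{\Omega(1)}$, although static strings do admit redundancy $o(n)$ at this query time~\cite{GRR}.

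Recent work has lowered the redundancy of neighboring problems. Kuszmaul, Liang and Zhou~\cite{KLZ} obtain $o(n)$ for dynamic sets with rank and select, in optimal amortized expected time. Blelloch \emph{et al.}~\cite{BHKLZ} store entropy-coded arrays with constant-time reads and writes, but without rank, select or insertions. Kuszmaul and Kuszmaul~\cite{KK} invert a dynamic function in $O(t)$ time using $O(n\lg n/t)$ extra bits, for $t=O(\lg n/\lg\lg n)$. At best this gives $O(n\lg\lg n)$ extra bits.

\subsection{Our Results}

We use the word RAM with word size $w=\Omega(\lg n)$, and assume $n\ge\sigma$ and $n\ge w^2$. Our main result, Theorem~\ref{thm:main}, is a deterministic structure of
\[
nH_0+O\Big(\frac{n}{\lg^{1/10}n}+\sqrt{n\sigma}\,\lg\frac{2n}{\sigma}\Big)
\]
bits that performs every operation in $O(\lg n/\lg\lg n)$ worst-case time. The bound includes lookup tables and working space. The redundancy is always $O(n)$, and it is $o(n)$ if $\sigma=o(n)$. This range cannot be extended, since redundancy $\Omega(\sigma)$ is unavoidable.

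To our knowledge, redundancy $o(n)$ in optimal time was not known for any $\sigma=n^{\Omega(1)}$, even with amortization or randomization. With worst-case updates it was known only for polylogarithmic $\sigma$. Appendix~\ref{app:table} tabulates the bounds. We do not improve the $H_k$ bound of~\cite{MN}. Also, \cite{HM,NS} remain smaller for polylogarithmic alphabets, and the amortized structure of~\cite{NN} is smaller when $\lg\sigma\le\lg^{0.9-\Omega(1)}n$.

The main difficulty is deletion. A character that is merely marked as deleted may keep $\Theta(\lg n)$ bits occupied. Really removing it shortens a word-sized segment on every level of the wavelet tree. There can be $\Omega(n)$ such segments, so we cannot afford even one bit per segment to record their lengths. Our main idea is to let each segment consist of the characters that arrive from one block of the parent node. Its length is then a digit count of that block. Such counts are part of the information content of the parent, and we encode them so that they can be read without decoding anything higher in the tree. We then handle insertions by merging deletion-only structures, which we can build in $o(\lg n/\lg\lg n)$ time per character.

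Several ingredients are borrowed. Constant time per level is due to~\cite{NN}, where it is achieved by explicit pointers. The principle that a very succinct structure should store little about its history is emphasized in~\cite{KLZ}. Encoding a segment by its composition and an index is from~\cite{RRR07}, and passing a small part of the index upward follows P\u{a}tra\c{s}cu~\cite{Pat}. The merging scheme is a variant of the logarithmic method~\cite{BS,OL}. Buffers and periodic rebuilding were used for strings in~\cite{GHSV,MN}, and fast rebuilding for entropy-coded arrays in~\cite{BHKLZ}.

\section{Preliminaries}

\paragraph{Parameters.} Until Theorem~\ref{thm:main} we fix a capacity $N\ge\max(\sigma,w^2)$, larger than a suitable constant, and allow strings of any length up to $N$. Let
\[
\lambda=\lceil\lg N\rceil,\qquad T=\lceil\lambda/\lg\lambda\rceil,\qquad r=\lceil\lambda^{3/10}\rceil,\qquad m=\lceil N/r^{10}\rceil=\Theta(N/\lambda^3),
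\]
and let $\rho$ be the power of two in $[\lambda^{1/5},2\lambda^{1/5})$. A \emph{cell} has $\Theta(\lambda)$ bits. Our memory consists of $O(1)$ resizable arrays~\cite{BCDMS}. Each can grow or shrink by a cell in $O(1)$ time, and wastes $O(\sqrt{bw}+w)=o(N/\lambda)$ bits when it holds $b=O(N\lambda)$ bits.

A \emph{lookup} evaluates a fixed function of $o(\lambda)$ input bits in $O(1)$ time. All our tables can be computed by enumeration in $N^{o(1)}$ time and space.

\paragraph{Entropy and Codes.} Write $\HH(X)=|X|H_0(X)$. We use the following standard facts.
\begin{itemize}
\item If $X$ is partitioned into subsequences $X_i$, then $\sum_i\HH(X_i)\le\HH(X)$.
\item $\HH(XY)\le\HH(X)+\HH(Y)+|XY|$, and one update changes $\HH$ by $O(\lambda)$.
\item At most $2^{\HH(X)}$ strings have the same symbol frequencies as $X$.
\item (Chain rule.) Partition the alphabet into classes. Then $\HH(X)$ equals $\HH$ of the string of classes plus the sum of $\HH$ over the subsequences of the classes.
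\end{itemize}
Given a distribution $P$ on a finite set $\Omega$, the \emph{code for $P$} is the Shannon prefix code for the average of $P$ and the uniform distribution. It encodes $x$ in at most $2+\min\{\lg|\Omega|,\lg(1/P(x))\}$ bits.

\paragraph{Known Structures.} We use two earlier string representations as black boxes.

\begin{lemma}[\cite{HM}, Theorem 1]\label{lem:hm}
A string $X$ of length $O(N)$ over a constant alphabet can be kept in $\HH(X)+O(N\lg\lambda/\sqrt\lambda)$ bits, with $O(T)$ worst-case time for all five operations.
\end{lemma}

\begin{lemma}[\cite{MN}, Lemma 2]\label{lem:mn}
A string of length $\ell\ge\sigma$ can be kept in $O(\ell\lg\sigma)$ bits, with $O(\lg\ell/\lg\lg\ell)$ worst-case time for all five operations.
\end{lemma}

For $\sigma\le m$, a \emph{buffer} is a string of at most $m$ characters, padded with $m$ dummies and stored by Lemma~\ref{lem:mn} in $O(m\lambda)$ bits.

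The next two lemmas are routine, and are proved in Appendix~\ref{app:tools}.

\begin{lemma}\label{lem:sums}
A sequence of $t$ integers in $[0,\lambda^2]$ can be stored in $O(t\lg\lambda+\lambda^2)$ bits, in $O(t+\lambda)$ time, so that prefix sums, searches among the prefix sums, and decrements take $O(T)$ time.
\end{lemma}

\begin{lemma}\label{lem:rec}
Consider $R$ numbered \emph{records}, which are bit strings of at most $\lambda^2$ bits each and of total length $b$. They can be stored in $(1+O(\lambda^{-2}))b+O(R\lg\lambda+\lambda^6)$ bits, consisting of a fixed table of $O(R\lg\lambda+\lambda^6)$ bits and of relocatable pages of $\lambda^4$ bits. Any $O(\lambda)$ consecutive bits of a record can be read or written in $O(1)$ time. A record can be replaced in $O(1+\ell/\lambda)$ time, where $\ell$ bounds its old and new lengths.
\end{lemma}

\paragraph{Subsequences.} Let $\less_a(U)$ be the number of characters of $U$ smaller than $a$. It is supported in $O(T)$ time by applying Lemma~\ref{lem:hm} to the bit vector $1^{n_1}0\cdots1^{n_\sigma}0$, whose entropy is $O(\sigma\lg(2N/\sigma))$. The \emph{sorted order} of $U$ is obtained by sorting its characters stably. In this order, $U[p]=a$ has position $\less_a(U)+\rk_a(U,p)$.

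Suppose that each character of $U$ carries one of $O(1)$ labels, and let $U_j$ be the subsequence with label $j$. The \emph{label strings} $G$ and $G'$ list the labels in position order and in sorted order. We store them by Lemma~\ref{lem:hm}. If all but $O(N/r)$ labels are equal, they take $O(N/\lambda^{1/10})$ bits.

\begin{lemma}\label{lem:sub}
Given the label strings and $\less$ on $U$, a query on $U$ reduces to $O(1)$ queries on the $U_j$, and a query on $U_j$ reduces to one query on $U$. Each reduction takes $O(T)$ time.
\end{lemma}
\begin{proof}
Let $o=\less_a(U)$ and $o_j=\rk_j(G',o)=\less_a(U_j)$. Then
\begin{align*}
\acc(U,p)&=\acc(U_j,\rk_j(G,p))\quad\text{for }j=G[p],\\
\rk_a(U,p)&=\textstyle\sum_j\rk_a(U_j,\rk_j(G,p)),\\
\sel_a(U,i)&=\sel_j(G,\sel_a(U_j,\rk_j(G',o+i)-o_j))\quad\text{for }j=G'[o+i],\\
\acc(U_j,p)&=\acc(U,\sel_j(G,p)),\\
\rk_a(U_j,p)&=\rk_j(G',o+\rk_a(U,\sel_j(G,p)))-o_j,\\
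\sel_a(U_j,i)&=\rk_j(G,\sel_a(U,\sel_j(G',o_j+i)-o)).
\end{align*}
\qed
\end{proof}

\section{Strings under Deletions}\label{sec:piece}

We proceed in three steps. This section represents a short string that only shrinks. Section~\ref{sec:moderate} assembles such strings into a fully dynamic one, and Section~\ref{sec:general} extends the result to all alphabets. In the first two steps we assume $\sigma\le N/\lambda^6$, so that $\sigma\lambda^3=O(m)$.

A \emph{piece} is built from a string $X_0$ of length $m_0\le m$, and $X$ denotes what remains of it after $z$ deletions. Let $K=\lceil\lambda^{9/10}\rceil$ and $Z=\rho K/64=\Theta(\lambda^{11/10})$.

\paragraph{Data Structures.} We build a wavelet tree that is balanced by weight. The weight $W$ of a node is the number of characters of $X_0$ whose symbols it covers. The root is an internal node covering all symbols of $X_0$. At an internal node, every symbol of frequency at least $2W/\rho$ becomes a child by itself. The other symbols are packed greedily into children of weight in $[2W/\rho,4W/\rho)$, the last of which may be lighter. A child with one symbol is a leaf. Thus a node has at most $\rho$ children, the height is $O(T)$, and there are at most $\sigma$ internal nodes.

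An internal node $v$ has children $v_d$ and a \emph{digit string} $D_v$. This string lists, for each character of $X$ that $v$ covers, the number $d$ of the child covering it. If $v$ and $v_d$ have weights $W$ and $W_d$, let $q_v(d)$ be the distribution proportional to $\lceil\rho\lambda^2W_d/W\rceil$. It has a description of $O(\rho\lg\lambda)$ bits, and
\begin{equation}\label{eq:q}
q_v(d)\ge\frac{W_d}{(1+\lambda^{-2})W},\qquad\text{and}\qquad q_v(d)\le\frac5\rho\ \text{ if $v_d$ is internal.}
\end{equation}

Each digit string is divided into \emph{blocks} of at most $Z$ digits, and each block into \emph{segments} of at most $K$ digits. The blocks of a node are taken $2\rho$ at a time to form \emph{groups}, the last of which may be smaller. At the root we cut at regular intervals. Below the root we proceed as follows.

Let $B$ be a block of $v$ and let $v_d$ be internal. The characters with digit $d$ in $B$ form a substring of $D_{v_d}$, possibly empty, which we call a \emph{bundle}. For each group of $v$, we pack its bundles for $v_d$ from left to right into blocks of $v_d$. We start a new block whenever the next bundle would bring the length above $Z$. A bundle of length at most $K$ is one segment. A bundle of length $\ell>K$ is \emph{cut} into $\lceil\ell/K\rceil$ segments. A block therefore has at most $2\rho+Z/K\le3\rho$ segments.

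The tree, the distributions and all these divisions are determined by $X_0$. A deletion only removes one digit from one segment on each level of a root-to-leaf path.

\paragraph{Encoding a Block.} Let $B$ be a block of $v$. Let $C[i,d]$ count the digits $d$ in its $i$th segment, and let $c_d=\sum_iC[i,d]$. Given its row of $C$, the $i$th segment is described by an index $y_i\in[0,M_i)$, where $M_i=(\sum_dC[i,d])!/\prod_dC[i,d]!$.

Imagine filling segments of the current lengths with independent digits drawn from $q_v$. This experiment defines a distribution $\Pr(c)$, which depends only on $|B|$ and $q_v$. It also defines a conditional distribution $\Pr(C\mid c)$, which depends on the segment lengths. They satisfy
\begin{equation}\label{eq:prob}
\Pr(c)\,\Pr(C\mid c)=\prod_iM_i\prod_dq_v(d)^{c_d}.
\end{equation}

Let $\Delta=\rho^3$ and $\mu_i=\lfloor\lg M_i\rfloor$. The block has a \emph{shift} $\theta\in[0,\Delta)$, whose choice we discuss later. We split $y_i$ into its lowest
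\begin{equation}\label{eq:b}
b_i=\max\{0,\ \mu_i-\Delta-((\mu_i-\theta)\bmod\Delta)\}
\end{equation}
bits and a \emph{high part} in $[0,\lceil M_i/2^{b_i}\rceil)$. Then $M_i/2^{b_i}<2^{2\Delta}$ always holds, and $M_i/2^{b_i}\ge2^\Delta$ if $b_i>0$. We keep three kinds of records, using Lemma~\ref{lem:rec}.
\begin{itemize}
\item The \emph{directory} of a group stores, for each of its blocks, $|B|$ and the vector $c$ in the code for $\Pr(c)$. It has $O(\rho^2\lg\lambda)$ bits.
\item The \emph{header} of a block stores $\theta$ and a counter of $O(\lg\lambda)$ bits. It lists the cut bundles and the lengths of their segments; at the root it lists all segment lengths. It then stores $C$ in the code for $\Pr(C\mid c)$, and all the high parts as one mixed-radix integer. It has $O(\rho\Delta)=O(\lambda^{4/5})$ bits.
\item The \emph{body} of a block concatenates the low $b_i$ bits of the indices.
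\end{itemize}
The lengths of uncut bundles are not stored in the child. Each is an entry of a vector $c$ in a directory of the parent, and all bundles of a block come from one group. Moreover, a directory of $v$ is decodable from $q_v$ alone. Hence two directories and one header determine $C$, all $b_i$ and all high parts, with no further recursion.

We also keep the following tables.
\begin{itemize}
\item For each node, we keep $q_v$, its links, and the numbers of its first records. For each symbol, we keep its path and current frequency.
\item For each block of $v_d$, we keep the number of the block of $v$ that supplies its first bundle. For each group of $v$, we keep the number of the first block of $v_d$ that it supplies. Both sequences increase in steps of at most $2\rho$. We store every $\lambda$th term in full and the others as offsets of $O(\lg\lambda)$ bits. We also pack the first sequence, modulo $2\rho$, into an array.
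\item By Lemma~\ref{lem:sums}, we keep the lengths of the root's blocks. For each leaf $v_d$, we likewise keep the number of digits $d$ in each group of $v$.
\end{itemize}

\begin{lemma}\label{lem:space}
A piece has $O(mT/Z+\rho\sigma)$ blocks. It occupies $\HH(X)+O(m/\lambda^{1/10}+z\lambda^{1/10})$ bits, of which $O(m/\lambda^{1/10})$ lie outside the records.
\end{lemma}
\begin{proof}
Suppose that depth $j$ has $k_j$ blocks and $\nu_j$ internal nodes. It then has at most $k_j/(2\rho)+\nu_j$ groups. Two consecutive blocks formed from the same group for the same child initially hold more than $Z$ digits together. Hence
\[
k_{j+1}\le\rho\big(k_j/(2\rho)+\nu_j\big)+2m/Z=k_j/2+\rho\nu_j+2m/Z .
\]
Summing over $j$ gives the number of blocks. Consequently, $O(\lg\lambda)$ bits per block and $O(\lambda^2)$ bits per node total $O(m\lambda/Z+\sigma\lambda^2)=O(m/\lambda^{1/10})$. This pays for the tables and for the overhead of Lemma~\ref{lem:rec}.

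Now consider a block $B$ of $v$. Its body and high parts take $\sum_i\lg M_i+O(1)$ bits, since each of at most $3\rho$ roundings loses $O(2^{-\Delta})$ bits. The code of $C$ takes at most $2+\lg(1/\Pr(C\mid c))$ bits.

Let $\Gamma$ be the set of digits $d$ with $v_d$ internal and $c_d>K/2$, and let $x(B)=\sum_{d\in\Gamma}c_d$. By~(\ref{eq:q}),
\[
\Pr(c)\le\prod_{d\in\Gamma}\frac{(Zq_v(d))^{c_d}}{c_d!}\le\prod_{d\in\Gamma}\Big(\frac{5eZ}{\rho c_d}\Big)^{c_d}\le\Big(\frac{10e}{64}\Big)^{x(B)}\le2^{-x(B)}.
\]
The code of $c$ never exceeds $O(\rho\lg\lambda)$ bits, which is below $x(B)/2$ if $\Gamma\ne\emptyset$. In every case, then, it takes at most $2+\lg(1/\Pr(c))-x(B)/2$ bits. By~(\ref{eq:prob}), apart from explicit segment lengths, $B$ costs at most
\begin{equation}\label{eq:cost}
\sum_dc_d\lg\frac1{q_v(d)}-\frac{x(B)}2+O(\lg\lambda)\quad\text{bits.}
\end{equation}

The explicit lengths at the root cost $O(m\lg\lambda/K)$ bits. A cut bundle of initial length $\ell$ costs $O(\ell\lg\lambda/K)$ bits. Suppose that it comes from $B$, now has length $c_d$, and has lost $z'$ characters. If $c_d>K/2$, then $d\in\Gamma$ and $\ell=c_d+z'$. Otherwise $\ell\le2z'$. A deleted character lies in $O(T)$ bundles, so all cut bundles together cost
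\[
O\Big(\frac{\lg\lambda}K\Big)\Big(\sum_Bx(B)+zT\Big)\le\sum_B\frac{x(B)}2+O(z\lambda^{1/10}).
\]
The first term cancels the negative terms of~(\ref{eq:cost}).

Finally, let $a$ occur $n_a^0$ times in $X_0$ and $n_a\le n_a^0$ times in $X$. By~(\ref{eq:q}), the values $\lg(1/q_v(d))$ along its path sum to at most $\lg(m_0/n_a^0)+O(T/\lambda^2)$. So the first terms of~(\ref{eq:cost}) total at most $O(m/\lambda)$ plus
\[
\sum_an_a\lg\frac{m_0}{n_a}=\HH(X)+|X|\lg\frac{m_0}{|X|}\le\HH(X)+z\lg e .
\]
\qed
\end{proof}

\paragraph{Supporting $\acc$, $\rk$ and $\sel$.}

\begin{lemma}\label{lem:query}
A piece answers each query in $O(T)$ time.
\end{lemma}
\begin{proof}
We represent a position in $D_v$ by a block and an offset. The two directories, the header and the two distributions needed to decode a block have $o(\lambda)$ bits in total. Lookups on them give the segment containing an offset, or containing the $j$th digit $d$ of the block. They also give its row of $C$, its high part, its field in the body, and the digit counts of the earlier segments. Reading the field completes the index, which has at most $K\lg\rho=o(\lambda)$ bits. One more lookup therefore answers any of the three queries within the block.

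To descend from offset $p$ of $B$ to $v_d$, we compute $j=\rk_d(B,p)$. The group of $B$ supplies at most $2\rho$ blocks of $v_d$. A lookup on their entries in the packed array finds the one containing the bundle of $B$. The new offset is $j$ plus the lengths of the earlier bundles of that block, which we read from the directory of $B$. To ascend, we use the number of the parent block that supplies the first bundle, together with its directory, to recover $B$ and $j$. We then compute $\sel_d(B,j)$. Both moves take $O(1)$ time.

At the root, Lemma~\ref{lem:sums} converts between positions in $X$ and block--offset pairs. At the parent of a leaf $v_d$, that lemma and one directory convert between ranks of $d$ in $D_v$ and ranks of $d$ in a block. Thus $\acc$ descends along the digits it reads, $\rk_a$ descends along the path of $a$, and $\sel_a$ ascends along that path. Each query makes $O(T)$ moves and $O(1)$ conversions.\qed
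\end{proof}

\paragraph{Supporting $\del$.} A body is too long to be rewritten at every deletion. We choose the shifts so that its layout rarely changes.

\begin{lemma}\label{lem:delete}
Any $j$ deletions from a piece take $O(jT+m/\lambda^4)$ time.
\end{lemma}
\begin{proof}
Let $\tau=\rho\lceil\lg\lambda\rceil^2$ and $\gamma=\tau\lceil\lg\lambda\rceil$. To \emph{refresh} a block, we decode its indices and choose $\theta$ so that $(\mu_i-\theta)\bmod\Delta\ge\gamma$ for all $i$. We then rewrite the header and the body, and set the counter to zero. Such a $\theta$ exists because at most $3\rho\gamma<\Delta$ values are excluded, and a lookup finds it. A refresh takes $O(\rho+Z\lg\rho/\lambda)=O(\rho)$ time. Every block is refreshed when it is built.

Removing a digit divides $M_i$ by a factor in $[1,K]$. Hence, during the $\tau$ deletions from a block that follow a refresh, $\mu_i$ never increases and drops by at most $\gamma$. The residue in~(\ref{eq:b}) drops by the same amount, so $b_i$ does not change.

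To delete a character, we first descend as for $\acc$ and decode the blocks on its path. For each of them we then re-encode the directory and the header, overwrite one field of the body, and increment the counter. This takes $O(1)$ time per level. In each directory only one count $c_d$ changes, and if it is the length of a bundle, then that bundle lies in the next block of the path. So all other headers remain valid. We also update the frequency and two partial sum structures.

Next we divide the path into stretches of $\rho$ consecutive blocks, the last possibly shorter. In each stretch we refresh a block with the largest counter, a rule in the spirit of~\cite{DS}. This takes $O(T+\rho)=O(T)$ time. Any block whose counter still equals $\tau$ then receives a \emph{forced} refresh.

To count the forced refreshes, let $\Phi=\sum_B((1+1/\rho)^{\mathrm{counter}(B)}-1)$, which is initially zero. In one stretch, let $y$ be the largest of the powers before the increments. The increments add at most $y$ to $\Phi$, and the refresh removes at least $y-1$. So a deletion raises $\Phi$ by $O(T)$. A forced refresh lowers it by at least $2^{\tau/\rho}-1\ge\lambda^{\lg\lambda}-1$. A piece undergoes at most $m$ deletions, so all forced refreshes in its lifetime take $O(mT\rho/\lambda^{\lg\lambda})=O(m/\lambda^4)$ time.\qed
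\end{proof}

The last property we need follows by adapting the packed construction of wavelet trees~\cite{BGKS,MNV}. The proof is in Appendix~\ref{app:build}.

\begin{lemma}\label{lem:build}
A piece can be built from an array holding $X_0$, and $X$ can be extracted into an array, in $O(m\lambda^{13/20})$ time and working cells.
\end{lemma}

\section{Strings over Moderate Alphabets}\label{sec:moderate}

We still assume $\sigma\le N/\lambda^6$. We first process the updates to $S$ in \emph{batches} of $m$, and afterwards spread the work evenly.

\paragraph{Data Structures.} We partition $S$ into 21 subsequences $A_0,\dots,A_{10}$ and $F_1,\dots,F_{10}$, called \emph{runs}. We keep their label strings and support $\less$ on $S$. The runs $A_{10}$ and $F_{10}$ are buffers. Every other run is cut into consecutive pieces, and there will be $O(\lambda^3)$ pieces in all.

For each such run, binary trees store the prefix sums of the lengths of its pieces and of the frequency of each symbol in them. These trees take $O(\sigma\lambda^4)$ bits. They can be searched or updated in $O(\lg\lambda)$ time, and rebuilt in $O(\sigma\lambda^3)=O(m)$ time. By Lemmas~\ref{lem:sub} and~\ref{lem:query}, queries on $S$ take $O(T)$ time.

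\paragraph{Supporting Batches of Updates.} A new character goes to $A_{10}$, and a deleted character is removed from the piece or buffer that holds it. Queries on $S$ supply the positions needed to update the label strings.

Let $P_j=r^{10-j}$. For $1\le j\le10$, we divide time into \emph{$j$-periods} of $P_j$ batches. During each $j$-period, $F_j$ is merged into $A_{j-1}$. At its end, $F_j$ is empty, and $A_j$ and $F_j$ exchange names. That moment also ends a $(j+1)$-period when $j<10$, so no merge into $A_j$ is in progress. By downward induction, $|A_j|,|F_j|\le P_jm$ for $j\ge1$. Also $|A_0|\le N\le P_0m$.

A merge rebuilds $A=A_{j-1}$ from left to right, even if $F=F_j$ is empty. During the merge, $A$ consists of some \emph{closed} pieces, one \emph{open} piece $\delta$, and the remaining \emph{old} pieces, in this order. All characters of $F$ come after those of the closed and open pieces. Initially all pieces are old and $\delta$ is empty. One \emph{step} does the following.
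\begin{enumerate}
\item Let $\alpha$ be the first old piece, if there is one. Consider the subsequence of $S$ formed by $F$ and the old pieces. Let $Y$ be its longest prefix that has at most $m-|\delta|$ characters and meets no old piece other than $\alpha$.
\item Extract $\delta$ and $\alpha$. Read the characters of $Y$ that belong to $F$, delete them from $F$, and relabel them in both label strings.
\item Build a new open piece from $\delta Y$. If it has $m$ characters, close it and open an empty one. Rebuild $\alpha$ from its remaining characters, or discard it if none remain. Rebuild the binary trees.
\end{enumerate}
When $F$ is empty and no old piece is left, further steps discard the pieces of $F$ one at a time.

\begin{lemma}\label{lem:batch}
The structure processes each batch in $O(mT)$ worst-case time and occupies $\HH(S)+O(N/\lambda^{1/10})$ bits. A batch changes the length of its memory by $O(mT)$ cells.
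\end{lemma}
\begin{proof}
\emph{Time.} We find $Y$ by visiting the characters of $F$ from left to right. For each, $O(1)$ queries give its symbol, its positions in both orders, and the number of characters of $A$ before it. These queries precede all modifications. Apart from forced refreshes, a step thus takes $O(m\lambda^{13/20})$ time plus $O(T)$ per character moved from $F$. This is $O(mT)$.

Each step closes a piece, discards a piece, or exhausts $F$. A merge involves at most $P_{j-1}m$ characters, so it leaves at most $P_{j-1}+1$ pieces. Hence there are always $O(P_0)=O(\lambda^3)$ pieces, and a merge has $O(P_{j-1})$ steps. Since $r\lambda^{13/20}=O(T)$, its total time is
\[
O(P_{j-1}m\lambda^{13/20}+P_jmT)=O(P_jmT).
\]
After the updates of a batch, we advance each of the ten merges for $\Theta(mT)$ time and finish the step under way. With a large enough constant, every merge ends within its period. By Lemma~\ref{lem:delete}, forced refreshes add $O(\lambda^3\cdot m/\lambda^4)$ time per batch.

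\emph{Space.} The pieces are disjoint subsequences of $S$, so their entropies sum to at most $\HH(S)$. The pieces outside $A_0$ held $O(P_1m)$ characters when they were built. Each piece of $A_0$ was built in the current or the previous $1$-period, so these pieces have lost at most $2P_1m$ characters. The values $z$ of all pieces therefore sum to $O(P_1m)=O(N/r)$. By Lemma~\ref{lem:space}, the pieces take
\[
\HH(S)+O\big(\lambda^3m/\lambda^{1/10}+N\lambda^{1/10}/r\big)=\HH(S)+O(N/\lambda^{1/10})
\]
bits. Only $O(N/r)$ characters lie outside $A_0$. So the label strings take $O(N/\lambda^{1/10})$ bits, as do the buffers, the binary trees, the structure for $\less$ and the working space.

\emph{Memory layout.} Everything except the pages of Lemma~\ref{lem:rec} lies in a fixed area of $O(N/\lambda^{1/10})$ bits, which has a slot for the tables of each piece. It is followed by a pool of pages with a doubly linked free list.

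Let $b$ be the total length of all records at the end of a batch. We give the pool $(1+\kappa/\lambda^2)b+\kappa N/\lambda^{1/10}$ bits, for a large constant $\kappa$. This is $b+O(N/\lambda^{1/10})$. The total length changes by $O(\lambda)$ bits per unit of time charged above, hence by $O(mT\lambda)=O(N/\lambda)$ bits during a batch. So the pool suffices for the next batch. At the end of that batch we adjust its size by $O(mT)$ cells. To shrink it, we copy the used pages in the discarded part to free pages in the remaining part. This takes $O(mT)$ time.\qed
\end{proof}

\paragraph{Supporting Single Updates.}

\begin{lemma}\label{lem:moderate}
For $\sigma\le N/\lambda^6$, a string $S$ of length at most $N$ can be kept in $\HH(S)+O(N/\lambda^{1/10})$ bits, with $O(T)$ worst-case time for all five operations and for $\less$. The empty structure is built in $O(NT)$ time.
\end{lemma}
\begin{proof}
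An \emph{overlay} records up to $m$ updates on top of a fixed \emph{base} string, which it accesses only through queries and $\less$. Let $U$ consist of the base and all inserted characters, including any characters deleted since. The inserted characters are kept in a buffer that also supports $\less$. One pair of label strings marks each character of $U$ as base or inserted. A second pair marks it as live or deleted.

The value $\less_a(U)$ is the sum of its values on the base and on the buffer. Applying Lemma~\ref{lem:sub} twice, we answer queries and $\less$ on the live characters in $O(T)$ time plus $O(1)$ calls to the base. An update uses $O(1)$ such queries and changes $O(1)$ entries. We pad the label strings at the end with default labels, as if the base had length $N$. An overlay then takes $O(N/\lambda^{1/10})$ bits. It can be reset for any other base in $O(mT)$ time, by locating and undoing its $O(m)$ changes.

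We divide the updates into phases of $m$, and two overlays take turns. The current overlay receives the updates of the phase, which we also write to a list. Its base is the string at the start of the phase.

In the first half of a phase, this base is served by the previous overlay on top of the structure of Lemma~\ref{lem:batch}. Meanwhile we apply the previous phase's list to that structure as a batch, doing $O(T)$ work per update. The batch writes to a \emph{shadow} memory, and prefers the shadow when it reads. Queries ignore the shadow, so they see the structure as it was before the batch.

At the middle of the phase the batch is complete. From then on, the batched structure serves the base directly, and queries read it through the shadow. In the second half we copy the shadow to the real memory, resizing the latter as needed, and then clear the shadow. We also reset the previous overlay. This is again $O(T)$ work per update.

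It remains to implement the shadow. The real memory has $O(N)$ cells. For each range of $\lambda^2$ addresses we keep a pointer to a trie of depth four and degree $\lceil\sqrt\lambda\rceil$, which holds the written cells of that range. A trie node has a bit mask of its valid children, so it is created in $O(1)$ time. Reads and writes take $O(1)$ time, and a list of the written addresses permits copying and clearing. The shadow takes $O(N/\lambda+mT\lambda^{3/2})=O(N/\sqrt\lambda)$ bits.

The batched structure lags behind $S$ by at most $2m$ updates, which changes $\HH$ by $O(m\lambda)$. This gives the space bound. Initialization builds the lookup tables and performs $O(N)$ operations on the auxiliary structures.\qed
\end{proof}

\section{Strings over General Alphabets}\label{sec:general}

For larger alphabets we store the lowest $O(\lg\lambda)$ bits of each symbol separately. They must be compressed according to their local statistics, as in the implicit compression boosting of M\"akinen and Navarro~\cite{MaN}. Let $s=\rho^{35}$, so that $s\ge\lambda^7$ and $s=O(\lambda^7)$. Let $\HH_t(Y)$ be the minimum of $\sum_i\HH(Y_i)$ over all ways to write $Y=Y_1\cdots Y_t$.

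\begin{lemma}\label{lem:low}
Let $t\ge1$ and $1\le g\le\rho$ be integers. A string $Y$ of length at most $N$ over an alphabet of size $s$ can be kept in
\[
\HH_t(Y)+O\big(tsg+N\lg(2g)/g+N/\lambda^{1/10}\big)
\]
bits, with the time bounds of Lemma~\ref{lem:moderate}.
\end{lemma}
\begin{proof}
We reuse Section~\ref{sec:moderate} with a simpler kind of piece. Its wavelet tree is the complete $\rho$-ary tree, with 35 levels and $O(s/\rho)$ internal nodes. When the piece is built, each digit string is cut into segments of $\rho g$ digits, the last possibly shorter. Each segment is one record, containing its length, its vector of digit counts, and its index among the strings with those counts. There are at most $(e(g+1))^\rho$ count vectors of a given sum, so the first two fields take $O(\rho\lg(2g))$ bits. A segment has $o(\lambda)$ bits and is handled by lookups.

We divide each digit string into stretches of $T$ segments. By Lemma~\ref{lem:sums}, we store the lengths of the stretches and the counts of each digit in them. A query or deletion on a digit string uses these sums and scans one stretch. So every operation on the piece takes $O(T)$ time, and construction and extraction take $O(m)$ time. The space outside the records is $O(m/\lambda^{1/10})$ bits.

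Suppose that the piece holds $X=X_1\cdots X_{t'}$. This factorization makes fewer than $t'$ cuts in each digit string. Cutting a segment in two lowers its entropy by at most $\rho g$. After all cuts, the entropies of the fragments belonging to $X_i$ sum to at most $\HH(X_i)$, by the chain rule. Hence the piece takes
\[
\sum_i\HH(X_i)+O\big(t'sg+m\lg(2g)/g+m/\lambda^{1/10}\big)\quad\text{bits.}
\]

Now take an optimal factorization of $Y$. Each of the $O(1)$ runs is cut into consecutive pieces, so this factorization divides the pieces into $O(t+\lambda^3)$ parts in total. The parts inside $Y_i$ have total entropy at most $\HH(Y_i)$. Summing over the $O(\lambda^3)$ pieces gives the stated bound. The rest of Lemmas~\ref{lem:batch} and~\ref{lem:moderate} applies unchanged, because one update changes $\HH_t$ by $O(\lambda)$.\qed
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
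Consider the word RAM with word size $w=\Omega(\lg n)$, and a dynamic string whose length $n$ stays at least $\max(\sigma,w^2)$, where $\sigma$ is the alphabet size. The string can be represented in
\[
nH_0+O\Big(\frac n{\lg^{1/10}n}+\sqrt{n\sigma}\,\lg\frac{2n}\sigma\Big)
\]
bits so that $\acc$, $\rk$, $\sel$, $\ins$ and $\del$ take $O(\frac{\lg n}{\lg\lg n})$ deterministic worst-case time. In particular, the space is $nH_0+o(n)$ bits when $\sigma=o(n)$.
\end{theorem}
\begin{proof}
First fix the capacity $N$. Number the symbols from zero, and write each as $a=hs+l$ with $0\le l<s$. The high parts $h$ form a string $S'$ over an alphabet of size $t=\lceil\sigma/s\rceil\le N/\lambda^6$. We store it by Lemma~\ref{lem:moderate}. The low parts $l$, listed in the sorted order of $S'$, form a string $Y$. We store it by Lemma~\ref{lem:low}, with $g=\min\{\rho,\lceil\sqrt{N/\sigma}\rceil\}$.

Let $o=\less_h(S')$. Then
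\begin{align*}
\rk_a(S,p)&=\rk_l(Y,o+\rk_h(S',p))-\rk_l(Y,o),\\
\sel_a(S,i)&=\sel_h\big(S',\ \sel_l(Y,\rk_l(Y,o)+i)-o\big).
\end{align*}
If $S'[p]=h$, the low part of $S[p]$ is $Y[o+\rk_h(S',p)]$. This gives $\acc$, and reduces an update of $S$ to one update of $S'$ and one of $Y$. All operations take $O(T)$ time.

The low parts that share a high part are consecutive in $Y$. So the chain rule gives $\HH(S')+\HH_t(Y)\le\HH(S)$. Since $ts\le\sigma+s$, the redundancy is
\[
O\big(\sigma g+N\lg(2g)/g+N/\lambda^{1/10}\big)=O\big(\sqrt{N\sigma}\lg(2N/\sigma)+N/\lambda^{1/10}\big).
\]

To keep $N=\Theta(n)$, we use the succinct global rebuilding of He and Munro~\cite{HM} in consecutive cycles. A cycle that starts at length $n_0$ has three stages of $n_0/8$ updates each. The first stage initializes an empty structure of capacity $2n_0$, with $O(T)$ work per update. The second moves a constant number of characters per update from the front of the old structure to the end of the new one. During this stage, the two structures hold a prefix and a suffix of $S$. An operation on $S$ reduces to $O(1)$ operations on them, and their entropies sum to at most $\HH(S)$. The third stage releases the old structure. Each structure lives for two cycles, during which $n$ stays between $n_0/3$ and $2n_0$.\qed
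\end{proof}

The condition $\sigma=o(n)$ is necessary, whatever the running time. The following is the familiar cost of describing the model; Appendix~\ref{app:lower} gives a proof.

\begin{proposition}\label{prop:lower}
For $\sigma\le n$, every encoding of strings of length $n$ uses $nH_0+\Omega(\sigma)-O(1)$ bits on some string.
\end{proposition}

\section{Applications}

\paragraph{Dynamic Permutations.} Munro \emph{et al.}~\cite{MRRR} evaluate a static permutation and its inverse in $O(\lg n/\lg\lg n)$ time within $\lg n!+o(n)$ bits. We obtain the same for a permutation that changes.

\begin{theorem}
A permutation $\pi$ of $\{1,\dots,n\}$ can be kept in $\lg n!+O(n/\lg^{1/10}n)$ bits so that evaluating $\pi$, evaluating $\pi^{-1}$, and swapping two values take $O(\lg n/\lg\lg n)$ worst-case time.
\end{theorem}
\begin{proof}
Let $u=\lceil\sqrt{\lg n}\rceil$, and store $S[i]=\lceil\pi(i)/u\rceil$ by Theorem~\ref{thm:main}. Here $\sigma=\lceil n/u\rceil$, so the redundancy is $O(n/\lg^{1/10}n)$. For each symbol $a$, we store the relative order of the values of $\pi$ at its $n_a\le u$ occurrences. This takes $\lceil\lg n_a!\rceil$ bits and is handled by lookups.

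We compute $\pi$ with one $\acc$ and one $\rk$, and $\pi^{-1}$ with one $\sel$. A swap makes four updates to $S$ and rewrites at most two of the small permutations. By Stirling's formula, $\HH(S)+\sum_a\lceil\lg n_a!\rceil\le\lg n!+O(\sigma\lg u)$.\qed
\end{proof}

\paragraph{Construction of the Burrows--Wheeler Transform.} The transform can be built while reading the text from right to left, with one $\less$, one $\rk$ and one $\ins$ per character~\cite{MaN}. Each intermediate string is a permutation of a suffix of the text, so its value of $\HH$ is at most that of the text. We use the fixed-capacity structure from the proof of Theorem~\ref{thm:main} with $N=n$, and the bit vector for $\less$.

\begin{theorem}
If $\sigma=o(n)$, the Burrows--Wheeler transform of a text of length $n$ can be built, as a string supporting the three queries, in $O(n\lg n/\lg\lg n)$ time and $nH_0+o(n)$ bits of working space.
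\end{theorem}

\section{Concluding Remarks}

We have shown that optimal worst-case time for dynamic strings is compatible with redundancy $o(n)$ on every alphabet for which an encoding of that size exists. The key was to derive the segment lengths of a wavelet tree from counts that the level above has to encode anyway. We have not tried to optimize the exponent $1/10$. It remains open whether redundancy $O(n/\lg^cn)$ is possible for every constant $c$ when $\sigma$ is small enough, and whether a comparable bound holds for higher-order entropy.

\appendix

\section{Comparison with Previous Results}\label{app:table}

The table assumes $\sigma=n^\alpha$ for a constant $0<\alpha<1$. All query times are worst-case.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}\hline
Structure & Bits beyond $nH_0$ & Time per operation & Updates\\\hline
He and Munro~\cite{HM} & $O(n\sqrt{\lg n}\lg\lg n)$ & $O((\lg n/\lg\lg n)^2)$ & worst-case\\
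Navarro and Sadakane~\cite{NS} & $O(n\lg^\epsilon n)$ & $O((\lg n/\lg\lg n)^2)$ & worst-case\\
Navarro and Nekrich~\cite{NN} & $O(n\lg^\epsilon n)$ & $O(\lg n/\lg\lg n)$ & amortized\\
\quad as stated in~\cite{NNc} & $O(n)$ & $O(\lg n/\lg\lg n)$ & amortized\\
Munro and Nekrich~\cite{MN} & $O(n(\lg\lg n)^3)$ & $O(\lg n/\lg\lg n)$ & worst-case\\
Theorem~\ref{thm:main} & $O(n/\lg^{1/10}n)$ & $O(\lg n/\lg\lg n)$ & worst-case\\\hline
\end{tabular}
\end{center}

\section{Proofs of Lemmas~\ref{lem:sums} and~\ref{lem:rec}}\label{app:tools}

\paragraph{Lemma~\ref{lem:sums}.} Raman \emph{et al.}~\cite{RRR01} store $O(\sqrt\lambda)$ nonnegative integers of $O(\lambda)$ bits in $O(\lambda^{3/2})$ bits, with $O(1)$ time for prefix sums, searches and unit changes. Their structure is built in $O(\sqrt\lambda)$ time and uses a shared table of $O(\sqrt N)$ bits; see also~\cite[Lemma 1]{HM}. We store our integers explicitly and divide them into stretches of $T$. Over the totals of the stretches we build a tree of degree $\lceil\sqrt\lambda\rceil$, with this structure in each node. The tree has $O(t/(T\sqrt\lambda)+1)$ nodes and height $O(T)$. An operation follows one path and scans one stretch.\qed

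\paragraph{Lemma~\ref{lem:rec}.} We use the standard method of grouping records by length, as in~\cite{JSS}. Divide the records, by number, into sets of $\lambda^6$. Within a set, records of equal length are packed into a linked list of pages, of which only the last may have a free slot. Each record is stored with its number in the set, which takes $O(\lg\lambda)$ bits.

A set uses $O(\lambda^4)$ pages, whose addresses are in a page table of $O(\lambda^5)$ bits. Each page points back to its entry, so it can be relocated. For each record we store its length, its page table entry and its offset, in $O(\lg\lambda)$ bits. To replace a record, we fill its slot with the last record of the same length, and append the new version to the proper list. This allocates or frees $O(1)$ pages.

A full page wastes $O(\lambda^2)$ of its $\lambda^4$ bits. The at most $\lambda^2+1$ last pages of a set waste $O(\lambda^6)$ bits.\qed

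\section{Proof of Lemma~\ref{lem:build}}\label{app:build}

Counting frequencies and building the tree, with the path of every symbol, takes $O(m+\sigma T+\rho\sigma)=O(m)$ time. Suppose that the digit strings are available in packed form. Then the divisions, records and tables can be produced from the top down, with $O(1)$ lookups per segment and $O(\rho)$ time per block. By Lemma~\ref{lem:space}, this takes $O(\rho mT/Z+\rho^2\sigma)=O(m\lambda^{1/10})$ time. Decoding the records into packed digit strings takes the same time. It remains to convert between the string and its digit strings.

Divide the levels into \emph{bands} of $\beta=\lceil\lambda^{7/20}\rceil$. The \emph{short code} of a symbol in a band consists of its $\beta$ digits in that band, padded with zeros if its path ends there. We precompute the short codes in $O(\sigma T)$ time, together with the node at which each path leaves each band. A \emph{chunk} is a packed sequence of $h=\lfloor\lambda^{9/10}/(\beta\lg\rho)\rfloor=\Theta(\lambda^{11/20}/\lg\lambda)$ short codes. It has $o(\lambda)$ bits.

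For construction, suppose that each node at the top of a band has its subsequence of $X_0$ in an array. In $O(1)$ time per character, we form the packed list of short codes, and also distribute the characters to the nodes at the top of the next band. Inside the band, a node reads its list one chunk at a time. One lookup gives the digits of the chunk, and one lookup per child gives the short codes to append to that child's list. A chunk thus costs $O(\rho)$ time. The total is
\[
O\big(m\lceil T/\beta\rceil+\rho Tm/h+\rho\sigma\big)=O(m\lambda^{13/20}).
\]

For extraction, we process the bands, and the levels within each band, from the bottom up. Each node computes the packed list of the remaining parts of its short codes. On the last level of a band, this list is its digit string. A higher node reads $h$ digits at a time and counts them by a lookup. It takes the corresponding number of entries from the list of each child, using zeros for a leaf, and concatenates them. One lookup then interleaves these entries and prepends the digits. Again a chunk costs $O(\rho)$ time.

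At a node at the top of the band, each short code identifies a leaf or a node at the top of the next band. We find that node in a scratch table of $\rho^\beta=N^{o(1)}$ entries, whose relevant entries we fill by traversing the subtree within the band. We output the symbol of the leaf, or the next character of the node's subsequence, which has already been extracted. This takes $O(1)$ time per character and band, so the total is the same as for construction.\qed

\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

We may assume that $\sigma$ is even, and we let $h=\sigma/2$. Fix a set $A$ of $h$ symbols. A random string in $A^n$ omits a given symbol of $A$ with probability at most $e^{-2}$. By Markov's inequality, at least half of these strings omit at most $2he^{-2}\le\sigma/7$ symbols of $A$. Such a string uses at least $h-\sigma/7$ symbols, so it arises from at most $2^{h+\sigma/7}$ sets $A$. The number of strings with at most $h$ distinct symbols is therefore at least
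\[
\binom\sigma h\,h^n\,2^{-9\sigma/14-1}\ \ge\ h^n\,2^{5\sigma/14-O(\lg\sigma)} .
\]
All of them have $nH_0\le n\lg h$, and one of them needs $n\lg h+5\sigma/14-O(\lg\sigma)$ bits.\qed

\end{document}
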